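# A short proof of the reduction theorem for irreducible restrictions of alternating groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleshchev, Morotti and Tiep proved a reduction theorem for the subgroups of $\mathsf A_n$ that act irreducibly on a simple module which does not extend to $\mathsf S_n$. We give a short proof in all characteristics, using sums of 3-cycles and Jucys–Murphy elements. We also reprove their three companion theorems, and add one case, with $n=6$ and $p=3$, that is missing from their statement.

## 1. Introduction

Let $F$ be an algebraically closed field of characteristic $p\ge 0$, and let $n\ge5$. The simple $F\mathsf S_n$-modules $D^\lambda$ are labelled by the $p$-regular partitions of $n$. We say that $\lambda$ *splits* if $D^\lambda$ is reducible on $\mathsf A_n$. The restriction is then a sum $E^\lambda_+\oplus E^\lambda_-$ of two simple modules, which odd permutations interchange.

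Residues and normal nodes are as in [K, §11.1]. A partition is *JS* if it has exactly one normal node. Let $\beta_n$ be the two-row partition of $n$ whose parts differ by 1 or 2. For $p=2$, the module $D^{\beta_n}$ is called *basic spin*. Put
$$\mathsf A_{n-k,k}=(\mathsf S_{n-k}\times \mathsf S_k)\cap \mathsf A_n,\qquad G_{a,b}=(\mathsf S_a\wr \mathsf S_b)\cap \mathsf A_n\quad(n=ab,\ a,b>1).$$
Subgroups are considered up to conjugacy in $\mathsf S_n$.

**Theorem A.** *Suppose that $\lambda$ splits and that $G\le \mathsf A_n$ is irreducible on $E^\lambda_+$ or on $E^\lambda_-$. Then one of the following holds.*

* (i) *$G$ is primitive.*
* (ii) *$G\le \mathsf A_{n-1}$, and either $\lambda$ is JS or $\lambda$ has exactly two normal nodes, both of nonzero residue.*
* (iii) *$G\le \mathsf A_{n-2,2}$ and $\lambda$ is JS.*
* (iv) *$p=2$, $n\not\equiv2\pmod4$ and $\lambda=\beta_n$.*
* (v) *$n=6$, $p=3$, $\lambda=(4,1,1)$ and $G\le G_{2,3}$.*

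This is [KMT, Theorem A] with case (v) added. **The statement is false without (v)**, as Proposition 7 shows. In [KMT] this case is excluded by the inequality $\sqrt{|G|}\le\dim E^\lambda_\pm$, but $|G_{2,3}|=24$ and $\dim E^\lambda_\pm=3$. The example is also missing from [KMT2, Theorem A′]. (I refer to the arXiv versions of both papers.)

The companion theorems of [KMT] are as follows.

**Theorem B.** *Suppose that $\lambda$ splits. Then $E^\lambda_\pm$ is irreducible on $\mathsf A_{n-1}$ if and only if $\lambda$ is JS or has exactly two normal nodes, both of nonzero residue.*

**Theorem C.** *Suppose that $\lambda$ splits and $D^\lambda$ is not basic spin. The following are equivalent:* (1) *$E^\lambda_\pm$ is irreducible on $\mathsf A_{n-2,2}$;* (2) *$E^\lambda_\pm$ is irreducible on $\mathsf A_{n-2}$;* (3) *$\lambda$ is JS.*

**Theorem D.** *Let $p=2$ and $n\not\equiv2\pmod 4$. Then $E^{\beta_n}_\pm$ is irreducible on $\mathsf A_{n-k,k}$, where $1\le k<n$, if and only if $k$ and $n-k$ are both odd or one of them is $2$ modulo $4$. It is irreducible on $G_{a,b}$ if and only if either $a$ is odd, or $a\equiv2\pmod4$ and $b=2$.*

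### Previous work

Theorem A is due to Saxl [S] for $p=0$, to Kleshchev and Sheth [KS] for $p>3$, and to Kleshchev, Morotti and Tiep [KMT] for $p=2,3$. For odd $p$, Theorem B is in [BO] and Theorem C is in [KS].

The only proof in all characteristics that I know is that of [KMT]. It quotes [KS] for $p>3$. For $p=2,3$ it uses the submodule structure of the permutation modules on 2-subsets and 3-subsets, together with non-vanishing theorems from [BK, KMT1]. Its longest part treats $G_{n/2,2}$ through a case analysis of the composition factors of $D^\lambda$ on $\mathsf S_{n/2}$. That analysis involves Mullineux symbols, decomposition matrices and a GAP computation.

### What is new

The proof below uses none of this, and it needs no classification of the split partitions. It has three main steps.

1. A sum of 3-cycles invariant under a subgroup must act as a scalar if the restriction is irreducible. A direct calculation on six letters shows that the relevant sums are not scalars (§3).
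2. The conjugates of the last Jucys–Murphy element either vanish on $D^\lambda$ or act irreducibly on it (Lemma 5).
3. When they vanish, a parity invariant of Jucys–Murphy weights rules out $G_{n/2,2}$ (Proposition 6).

Steps 2 and 3 replace the case analysis and do not depend on $p$.

Several ideas are borrowed. Signed sums like the one in Lemma 3 are the test elements of [BK, §3] and [KMT1, §6]; we prove their non-vanishing from scratch. Recognising basic spin modules by the action of a 3-cycle goes back to Wales [W]. The use of $\mathsf S_4\times \mathsf S_4$ in §5 follows [KMT]. The self-duality argument in §6 and the Clifford algebra model in §7 are standard.

### Quoted facts

Let $s_k=(k,k+1)$ and $X_k=\sum_{i<k}(i\,k)$. Theorems A–C use the following textbook facts.

* **(F1)** The $X_k$ commute. The element $s_k$ commutes with $X_j$ for $j\ne k,k+1$, and with symmetric polynomials in $X_k,X_{k+1}$. Hence symmetric polynomials in $X_1,\dots,X_n$ are central [K, Chapters 2–3].
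* **(F2)** Simple modules of symmetric groups are self-dual. If $T$ is a $\lambda$-tableau, $\kappa_T$ is its signed column sum, and $e_T$ is the image of its polytabloid in $D^\lambda$, then $\kappa_TD^\lambda=Fe_T\neq0$ [J, §§4, 11].
* **(F3)** If $p\ne2$ and $D^\lambda$ is a simple $F\mathsf S_6$-module, then $\dim D^\lambda=6$ if and only if $p=3$ and $\lambda=(4,1,1)$ [J, tables].
* **(F4)** For a $p$-regular partition $\mu$ of $m$, the algebra $\operatorname{End}_{\mathsf S_{m-1}}(D^\mu)$ is generated by $X_m$. The minimal polynomial of $X_m$ on $D^\mu$ is $\prod_N(t-\operatorname{res}N)$, where $N$ runs over the normal nodes of $\mu$ [K, Theorem 5.5.1 and §11.2].

The branching rule (F4) is used only in §6, where the statements themselves involve normal nodes.

## 2. The grading

Fix a split $\lambda$ and write $D=D^\lambda=E_+\oplus E_-$. **Elements of $F\mathsf S_n$ are regarded as operators on $D$.** Since $D$ is simple and $\dim D>1$, no line is $\mathsf S_n$-stable, and the simple group $\mathsf A_n$ is faithful on $E_\pm$.

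An operator is *even* if it preserves $E_+$ and $E_-$, and *odd* if it maps each into the other. In either case it is *homogeneous*. Permutations have their usual parity, so if an element of $F\mathsf S_n$ acts as zero, then so do its even and odd parts. An odd operator commuting with $\mathsf S_n$ is a scalar, and hence is zero.

A subspace $U$ is *graded* if $U=(U\cap E_+)\oplus(U\cap E_-)$. Let $H\le \mathsf S_n$ contain an odd permutation $h$. The graded $H$-submodules of $D$ are the spaces $W\oplus hW$, where $W$ is an $(H\cap \mathsf A_n)$-submodule of $E_+$. The same holds with $E_-$ in place of $E_+$. Thus $H\cap \mathsf A_n$ is irreducible on one, and then both, of $E_\pm$ exactly when $0$ and $D$ are the only graded $H$-submodules. In that case we call $H$ *graded-irreducible*.

**Lemma 1.** *Let $H$ be graded-irreducible.*

(a) *Every nonzero homogeneous operator commuting with $H$ is invertible. The even ones are scalars, and any two odd ones are proportional.*

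(b) *Commuting nilpotent homogeneous operators that are permuted under conjugation by $H$ are all zero.*

*Proof.* (a) The kernel of such an operator is a graded submodule, which gives the first claim. If $f$ is even with eigenvalue $\gamma$, apply this to $f-\gamma$. If $f,g$ are odd and nonzero, then $f^{-1}g$ is even.

(b) Their common kernel is a nonzero graded submodule. ∎

For a set $B$ of letters, let $C_B$ be the sum of all 3-cycles in $\mathsf S_B$. It is even. Expanding the squares gives
$$X_1^2+\dots+X_a^2=\binom a2+C_{\{1,\dots,a\}}.\tag{1}$$

## 3. Sums of 3-cycles

For a 3-set $J$, put $J^+=\sum_{g\in \mathsf S_J}g$ and $J^-=\sum_{g\in \mathsf S_J}\operatorname{sgn}(g)g$. Then $J^\pm=(1\pm s)(1+C_J)$ for any transposition $s\in\mathsf S_J$.

**Lemma 2.** *If $J^+=0$ or $J^-=0$ for some 3-set $J$, then $p=2$, $\lambda=\beta_n$ and $n\not\equiv2\pmod4$.*

*Proof.* Taking even parts and conjugating, we get $1+c+c^2=0$ for every 3-cycle $c$. Hence all $J^\pm$ vanish.

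If $p\ne2$, the Klein four-group in $\mathsf A_4$ has an eigenvector $v$ with nontrivial character. For $c=(1\,2\,3)$, the vectors $v,cv,c^2v$ have distinct characters, so their sum is nonzero. Thus $p=2$.

Now use (F2). If $\lambda$ had at least three rows, then $\kappa_T$ would be a multiple of some $J^-$, and so would vanish. If $\lambda_1-\lambda_2\ge3$, a 3-cycle on the last entries of the first row of $T$ would fix $e_T$, giving $3e_T=0$. As $\lambda$ is 2-regular, it equals $\beta_n$.

Finally, $X_1+\dots+X_n$ is central and odd, so it is zero. Square it and use (1) and $C_J=1$. This gives $0=\binom n2+\binom n3=\binom{n+1}3$ in $F$, which excludes $n\equiv2\pmod4$. ∎

Given three disjoint pairs $\{i,i'\},\{j,j'\},\{k,k'\}$, a *transversal* is a 3-set containing one letter of each pair. Its sign $\varepsilon(J)$ is $(-1)^m$, where $m$ is the number of its primed letters. Put
$$\Omega=\sum_{J\text{ transversal}}\varepsilon(J)\,C_J .$$

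**Lemma 3.** *If $n\ge6$ and $D$ is not basic spin, then $\Omega\ne0$.*

*Proof.* We have $\Omega=\sum\varepsilon(J)J^-$, because the identity and the transpositions cancel in this sum. Suppose that $\Omega=0$. By conjugation, this holds for every choice of three pairs.

Let $I=\{1,2,3\}$, let $v\in D$ be fixed by $\mathsf S_I$, and write $f(J)=J^-v$. Then $f(J)=0$ whenever $|J\cap I|\ge2$. For distinct $x,y,z\notin I$, the pairs $\{1,x\},\{2,y\},\{3,z\}$ therefore give
$$f(xyz)=f(1yz)+f(2xz)+f(3xy).\tag{2}$$
We first show that **every $f(J)$ is fixed by $\mathsf S_I$.**

Put
$$w_1=f(2yz)-f(3yz),\quad w_2=f(3yz)-f(1yz),\quad w_3=f(1yz)-f(2yz).$$
Compare (2) with the same relation with 1 and 2 interchanged. This gives $w_3=f(1xz)-f(2xz)$. So $w_3$ does not depend on the pair $\{y,z\}$, and hence every transposition of two letters outside $I$ negates it.

For $g\in \mathsf S_{\{1,2,3,y,z\}}$, the vector $gv$ depends only on $g(y)$ and $g(z)$. Denote it by $v_{g(y),g(z)}$, and put $[ij]=v_{i,j}-v_{j,i}$. For $i\in I$ we have $f(iyz)=[iy]+[yz]+[zi]$, so
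$$w_3=[1y]+[y2]+[2z]+[z1].$$
Thus the 4-cycle $(1\,y\,2\,z)$ fixes $w_3$. Conjugating $(x\,y)$ by this cycle and by its inverse, we see that $(x\,2)$ and $(x\,1)$ negate $w_3$.

By symmetry, $(x\,3)$ negates $w_1$ and $w_2$, so it also negates $w_3=-w_1-w_2$. Hence every transposition moving $x$ negates $w_3$. These transpositions generate $\mathsf S_n$, and no line is $\mathsf S_n$-stable, so $w_3=0$. Likewise $w_1=w_2=0$. The three vectors $f(iyz)$, which $\mathsf S_I$ permutes, are therefore equal. Together with (2), this proves the claim.

Suppose that $p\ne2$. The vector $f(1yz)$ is fixed by $(1\,2)$ and negated by $(1\,y)$. It is thus negated by an element of order 3, so it is zero. By (2), every $J^-$ kills $v$. The common kernel of the $J^-$ is an $\mathsf S_n$-submodule, and it is proper by Lemma 2. So $v=0$. Thus $\mathsf S_I$ has no nonzero fixed vector and $I^+=0$, contrary to Lemma 2.

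Suppose that $p=2$. Let $\mathcal A$ be the unital algebra of operators generated by the $J^-$. It is normalised by $\mathsf S_n$, so $\operatorname{rad}(\mathcal A)D$ is a proper $\mathsf S_n$-submodule, and $\operatorname{rad}\mathcal A=0$. By the claim, $\mathcal A$ preserves the fixed space of $\mathsf S_I$. That space contains $I^+D$ and is killed by $I^-$, so $I^-\mathcal AI^+=0$. Since $I^+=I^-$, this element generates a square-zero ideal of $\mathcal A$. Hence $I^+=0$, again contrary to Lemma 2. ∎

**Corollary 4.** *Suppose that $D$ is not basic spin.*

(a) *If $3\le|B|\le n-3$, then $C_B$ is not a scalar.*

(b) *The groups $\mathsf S_{n-k}\times \mathsf S_k$ with $3\le k\le n-3$, and $\mathsf S_a\wr \mathsf S_b$ with $a,b\ge3$, are not graded-irreducible.*

*Proof.* Given three disjoint pairs, let $\Delta$ be the product of the three commuting maps $u\mapsto u-sus$, where $s=(i\,i'),(j\,j'),(k\,k')$. Then $\Delta$ kills scalars. It kills $C_J$ for every 3-set $J$ that is not a transversal, since one of these transpositions stabilises $J$. For a transversal $J$ we have $\Delta C_J=\pm\Omega\ne0$. So a sum of operators $C_J$ that includes exactly one transversal is not a scalar.

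For (a), take $i,j,k\in B$ and $i',j',k'\notin B$. Lemma 1(a) then excludes $\mathsf S_{n-k}\times\mathsf S_k$.

For the wreath product with blocks $B_1,\dots,B_b$, take $i,j,k\in B_1$, $i',j'\in B_2$ and $k'\in B_3$. Only one transversal lies in a block. So the even operator $C_{B_1}+\dots+C_{B_b}$, which commutes with the group, is not a scalar. ∎

## 4. Two blocks

Put $L_i=\sum_{j\ne i}(i\,j)$, so that $L_n=X_n$. These operators are odd, and $gL_ig^{-1}=L_{g(i)}$.

**Lemma 5.** *Either all $L_i$ are zero, or $D$ is simple over the unital algebra $\mathcal L$ that they generate.*

*Proof.* For $i\ne j$, the element $L_j-(i\,j)$ is a sum of permutations fixing $i$, so it commutes with $L_i$. Hence
$$[L_i,L_j]=[L_i,(i\,j)]=(i\,j)(L_j-L_i).$$
Let $W$ be a simple $\mathcal L$-submodule of $D$. Each $gW$ is also a simple $\mathcal L$-submodule. If $L_i\ne L_j$ on $W$, then
$$0\ne(i\,j)(L_j-L_i)W\subseteq W\cap(i\,j)W,$$
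so $(i\,j)W=W$.

If the $L_i$ are not all equal on $W$, the pairs $\{i,j\}$ with $L_i|_W\ne L_j|_W$ form a connected graph on $\{1,\dots,n\}$. The corresponding transpositions generate $\mathsf S_n$, so $W=D$.

Otherwise the $L_i$ are all equal on every $gW$, and hence on $\sum_g gW=D$. They are then central and odd, so they are zero. ∎

**Proposition 6.** *If $n=2a$ and $D$ is not basic spin, then $H=\mathsf S_a\wr \mathsf S_2$ is not graded-irreducible.*

*Proof.* Suppose that it is. Let the blocks be $B=\{1,\dots,a\}$ and its complement $B'$. Then $H$ is generated by the $s_k$ with $k\ne a$ and by $\tau:i\mapsto n+1-i$. Since $a\ge3$, Corollary 4 shows that $C_B$ is not a scalar.

By Lemma 1(a), $C_B+C_{B'}$ is a scalar. Each $L_i$ commutes with one of the two summands, namely the one whose block does not contain $i$. So every $L_i$ commutes with $C_B$. By Lemma 5 and Schur's lemma, all $L_i$ are zero. Consequently
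$$\tau X_k\tau=L_{n+1-k}-X_{n+1-k}=-X_{n+1-k}.\tag{3}$$

For $r\in F^n$, let $D_r$ be the simultaneous generalised eigenspace of the even operators $X_1^2,\dots,X_n^2$ with eigenvalues $r_1,\dots,r_n$. These spaces are graded, and $D=\bigoplus_rD_r$. Call $r$ a *weight* if $D_r\ne0$. By (F1) and (3),
$$s_kD_r\subseteq D_r+D_{s_kr},\qquad \tau D_r=D_{(r_n,\dots,r_1)}.\tag{4}$$

The elementary symmetric polynomials in $X_1,\dots,X_n$ are scalars, and those of odd degree vanish. As $n$ is even, there is a polynomial $Q\in F[t]$ with
$$\prod_k(t-X_k)=\prod_k(t+X_k)=Q(t^2).$$
Therefore $\prod_k(t-X_k^2)=Q(t)^2$. It follows that **every value occurs an even number of times in a weight.**

Let $\pi(r)$ be the set of values that occur an odd number of times among $r_1,\dots,r_a$. For a weight, the second half $r_{a+1},\dots,r_n$ gives the same set. By (4), the sum of the $D_r$ with a given value of $\pi(r)$ is then a graded $H$-submodule. So $\pi$ is constant on weights.

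If $r$ is a weight with $r_a\ne r_{a+1}$, then $\pi(s_ar)\ne\pi(r)$, and so $D_{s_ar}=0$. By (4), $s_a$ therefore preserves every $D_r$. By (1), it preserves the generalised eigenspaces of $C_B$. So do the other $s_k$, which commute with $C_B$. Since $D$ is simple, $C_B$ has a single eigenvalue $\gamma$.

Now $C_B-\gamma$ and $C_{B'}-\gamma$ are commuting nilpotent even operators permuted by $H$. Lemma 1(b) gives $C_B=\gamma$, a contradiction. ∎

## 5. Blocks of size two

**Proposition 7.** *Let $n=2b$. Then $H=\mathsf S_2\wr \mathsf S_b$ is graded-irreducible if and only if $n=6$, $p=3$ and $\lambda=(4,1,1)$.*

*Proof.* Put $u_i=(2i-1,2i)$, and suppose that $H$ is graded-irreducible. If $p=2$, Lemma 1(b) applied to the operators $u_iu_j-1$ contradicts the faithfulness of $\mathsf A_n$. So $p\ne2$, and the $u_i$ are simultaneously diagonalisable.

Define the *degree* of a joint eigenvector to be the number of its eigenvalues equal to $-1$. Let $D(m)$ be the span of those of degree $m$; it is $H$-stable. The operator acting as $\pm1$ on $E_\pm$ anticommutes with each $u_i$, so it interchanges $D(m)$ and $D(b-m)$. Their sum is thus graded. Hence exactly the degrees $m$ and $b-m$ occur, for some $m\le b/2$.

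The element $u_1u_2$ cannot act as $-1$ on a nonzero $\mathsf S_4$-module, since its three conjugates have product 1. This gives the following observation.

> (∗) In an $\mathsf S_4$-module on which $u_1u_2\ne1$, the pair $u_1,u_2$ has joint eigenvectors of two consecutive degrees.

Apply (∗) to a joint eigenspace of $u_3,\dots,u_b$ on which $u_1u_2\ne1$. We obtain $b=2m+1$.

Suppose that $m\ge2$. As $H$ permutes the $u_i$ arbitrarily, there is a joint eigenvector on which $u_1u_2=u_3u_4=-1$. The joint eigenspace of $u_5,\dots,u_b$ containing it is an $\mathsf S_4\times \mathsf S_4$-module. It has a composition factor $U\boxtimes U'$ with $u_1u_2\ne1$ on $U$ and $u_3u_4\ne1$ on $U'$. Applying (∗) to both factors gives three different degrees in $D$, a contradiction.

Thus $b=3$ and $m=1$. The six nonzero joint eigenspaces have equal dimension, so $6$ divides $\dim D$. Also $(\dim E_+)^2\le|G_{2,3}|=24$. Hence $\dim D=6$, and (F3) gives $p=3$ and $\lambda=(4,1,1)$.

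Conversely, let $p=3$. By (F3), $D^{(4,1,1)}$ is isomorphic to its sign twist, so it splits, and $\dim E_\pm=3$. The four-group $\langle u_1u_2,u_2u_3\rangle\le G_{2,3}$ acts faithfully on $E_\pm$. The element $(1\,3\,5)(2\,4\,6)\in G_{2,3}$ permutes its three nontrivial characters cyclically. So $E_\pm$ is the sum of three eigenlines with distinct characters, permuted transitively, and is irreducible on $G_{2,3}$. ∎

The group $G_{2,3}$ is transitive and imprimitive, so this example falls under none of (i)–(iv).

## 6. Proofs of Theorems A, B and C

**Lemma 8.** *Let $H=\mathsf S_{n-1}$ or $\mathsf S_{n-2}$. Suppose that $\operatorname{End}_H(D)=F+Fx$, where $x$ is odd and is either zero or invertible. Then $H$ is graded-irreducible. If $x=0$, then $D$ is a simple $FH$-module.*

*Proof.* Let $U$ be any simple $H$-submodule of $D$. Since $D$ and $U$ are self-dual, $U$ is also a quotient of $D$. So $U=(\alpha+\beta x)D$ for some $\alpha,\beta\in F$. If $x=0$, this gives $U=D$. In general, a graded subspace containing $U$ contains both $\alpha D$ and $\beta xD$, and one of these is $D$. ∎

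Since $L_n=X_n$ is odd, it is a scalar only if it is zero. So (F4) gives
$$\lambda\text{ is JS}\iff L_n=0\iff L_1=\dots=L_n=0.\tag{5}$$

**Proof of Theorem B.** Suppose that $\mathsf S_{n-1}$ is graded-irreducible. By Lemma 1(a), $X_n^2$ is a scalar, and $X_n$ is zero or invertible. The minimal polynomial of the odd operator $X_n$ is therefore $t$, or $t^2-\gamma$ with $\gamma\ne0$. By (F4), $\lambda$ is as stated.

Conversely, if $\lambda$ is as stated, then (F4) and (5) show that Lemma 8 applies with $x=X_n$. ∎

**Proof of Theorem C.** The implication (2)⇒(1) is trivial.

(1)⇒(3). The odd operators $L_{n-1}+L_n$ and $s_{n-1}$ commute with $\mathsf S_{n-2}\times \mathsf S_2$. By Lemma 1(a) and conjugation, there is a scalar $\gamma$ with
$$L_i+L_j=\gamma\,(i\,j)\qquad\text{for all }i\ne j.$$
Suppose that $\gamma\ne0$. Then $(1\,2)+(3\,d)=(2\,3)+(1\,d)$ for all $d\ge4$. A vector fixed by $\mathsf S_3$ is therefore fixed by all the 3-cycles $(1\,d)(3\,d)$. It is then fixed by $\mathsf S_n$, and so is zero. Thus $\{1,2,3\}^+=0$, contrary to Lemma 2.

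So $\gamma=0$, and $L_i=-L_k=L_j$ for distinct $i,j,k$. Hence $L_n$ is central and odd, so it is zero. By (5), $\lambda$ is JS.

(3)⇒(2). By Lemma 8 with $x=0$, the module $D$ is simple on $\mathsf S_{n-1}$. By (F4), $\operatorname{End}_{\mathsf S_{n-2}}(D)$ is then generated by $X_{n-1}=L_{n-1}-s_{n-1}=-s_{n-1}$. Apply Lemma 8 with $x=s_{n-1}$. ∎

**Proof of Theorem A.** If some $J^+$ or $J^-$ vanishes, Lemma 2 gives (iv). This covers the basic spin case, since $J^-$ kills every two-row tabloid. So assume that $D$ is not basic spin and that $G$ is not primitive.

Then $G\le H$, where $H=\mathsf S_{n-k}\times \mathsf S_k$ with $1\le k\le n/2$, or $H=\mathsf S_a\wr \mathsf S_b$ with $a,b>1$. This group $H$ is graded-irreducible.

In the first case, $k\le2$ by Corollary 4, and Theorems B and C give (ii) or (iii). In the second case, $a=2$ by Corollary 4 and Proposition 6, and Proposition 7 gives (v). ∎

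## 7. Supplement: proof of Theorem D

This section is not needed for Theorems A–C. Let $p=2$ and $n\not\equiv2\pmod4$. Give $V=\{x\in F^n:\sum x_i=0\}$ the quadratic form $q(x)=\sum_{i<j}x_ix_j$. Its polar form is $\langle x,y\rangle=\sum x_iy_i$. If $|B|$ is even, the characteristic vector $1_B$ has $q(1_B)=|B|/2$.

In the Clifford algebra $\operatorname{Cl}(V)$ we have $x^2=q(x)$ and $xy+yx=\langle x,y\rangle$. Hence
$$yxy=x+\langle x,y\rangle y\qquad\text{if }q(y)=1.\tag{6}$$
The vectors $1_{\{k,k+1\}}$ therefore satisfy the Coxeter relations. So $s_k\mapsto1_{\{k,k+1\}}$ defines a parity-preserving surjection $F\mathsf S_n\to\operatorname{Cl}(V)$. It kills $1+s_1s_2+s_2s_1$. By (6), conjugation by $\mathsf S_n$ permutes the coordinates of $V$.

We use the standard fact that a nondegenerate quadratic space of dimension $2r>0$ has Clifford algebra $M_{2^r}(F)$, with even part $M_{2^{r-1}}(F)\times M_{2^{r-1}}(F)$. Let $U\le V$ have polar form of rank $2r>0$ and radical $R$. The elements of $R$ are central in $\operatorname{Cl}(U)$. Those with $q=0$ form a subspace of codimension at most 1 and generate a nilpotent graded ideal. Factoring out this ideal shows that the simple modules of the even part of $\operatorname{Cl}(U)$ have dimension
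$$2^{r-1}\ \text{ if } q(R)=0,\qquad 2^r\ \text{ otherwise}.\tag{7}$$

The form on $V$ has rank $2\rho$, where $\rho=\lfloor(n-1)/2\rfloor$. Its radical consists of the constant vectors in $V$, and $q$ vanishes on it. So $\operatorname{Cl}(V)$ has a simple module $D$ of dimension $2^\rho$ that splits on $\mathsf A_n$. By Lemma 2, $D=D^{\beta_n}$.

*Young subgroups.* The algebra $F[\mathsf S_{n-k}\times \mathsf S_k]$ maps onto $\operatorname{Cl}(U)$, where $U$ consists of the vectors with sum zero on both orbits. The rank of $U$ is $2\rho$ if $k$ and $n-k$ are both odd, and $2\rho-2$ otherwise. Also $q(R)\ne0$ exactly when $k$ or $n-k$ is $2$ modulo $4$. Comparing (7) with $\dim E_\pm=2^{\rho-1}$ proves the first assertion.

Now let $H=\mathsf S_a\wr \mathsf S_b$, with blocks $B_1,\dots,B_b$, and put $y_{ij}=1_{B_i\cup B_j}$ for $i\ne j$. Then $q(y_{ij})=a$.

*The case $a$ even.* Suppose that $H$ is graded-irreducible. The $y_{ij}$ commute and square to zero, so they kill $D$ by Lemma 1(b). A vector that kills $D$ lies in the radical of $V$, because $xy+yx=\langle x,y\rangle$. Hence $b=2$. If $4\mid a$, the same argument applies to $1_{B_1}$ and $1_{B_2}$, which are not in the radical. So $a\equiv2\pmod4$. Conversely, in this case the subgroup $\mathsf A_{a,a}$ is already irreducible on $E_\pm$.

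*The case $a$ odd.* The space $U$ of vectors with sum zero on every block is nondegenerate. Its orthogonal complement $U^\perp$ in $V$ consists of vectors constant on each block, and is spanned by the $y_{ij}$. Let $M$ and $M'$ be the images of $\operatorname{Cl}(U)$ and $\operatorname{Cl}(U^\perp)$ in $\operatorname{End}_F(D)$. They commute and generate $\operatorname{End}_F(D)$, and $M$ is a full matrix algebra. So each is the centraliser of the other.

By (6), conjugation by $y_{ij}$ acts on $U^\perp$ by interchanging the values on $B_i$ and $B_j$. So does conjugation by a suitable $h\in H$. Hence $y_{ij}h^{-1}$ centralises $M'$, and so lies in $M$. The image of $FH$ contains $M$, so it contains every $y_{ij}$, and therefore equals $\operatorname{End}_F(D)$. Thus $D$ is simple on $H$, and $H$ is graded-irreducible. ∎
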